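\documentclass[titlepage,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{question}[thm]{Question}
\newcommand{\step}[2]{\par\medskip\noindent(#1) \emph{#2}\par\medskip\noindent\ignorespaces}

\title{Twin-width of sparse graphs without anticomplete cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Call a graph \emph{$s\mathcal{O}$-free} if none of its induced subgraphs is the disjoint union of $s$ cycles.
Bonamy, Bonnet, D\'epr\'es, Esperet, Geniet, Hilaire, Thomass\'e and Wesolek showed that $s\mathcal{O}$-free graphs
with no $K_{t,t}$ subgraph can have arbitrarily large treewidth, and asked whether their twin-width is bounded in
terms of $s$ and $t$.

We prove that it is. More strongly, from any such graph one can delete a bounded number of vertices and leave a graph
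with queue-number at most $12$ and stack-number at most $16$. The same holds whenever, for every $g$, the cycles of
length at most $g$ can be hit by $O(2^{g^{\alpha}})$ vertices, where $\alpha<1/2$ is fixed. For $\alpha>1/2$ this
condition does not bound the twin-width.

The proof has two halves. In the first, we adapt the method of counting ``transitions'', due to Nguyen, Scott and
Seymour, to partition the graph into a sequence of forests, each attached to its predecessors only at widely spaced
vertices. In the second, we use the space between these vertices to write down the positions of their neighbours,
and we sort the vertices by what is written on them.
\end{abstract}

\section{Introduction}

All our graphs are finite, without loops or parallel edges. We write $|G|$ for the number of vertices of $G$, and
$\log$ for the logarithm to base two. Subgraphs or vertex sets are \emph{anticomplete} if they share no vertex and
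no edge joins them. For an integer $s\ge 1$, a graph is \emph{$s\mathcal{O}$-free} if it does not have $s$ pairwise
anticomplete cycles.

Bonamy, Bonnet, D\'epr\'es, Esperet, Geniet, Hilaire, Thomass\'e and Wesolek~\cite{bonamy} proved that if $G$ is
$s\mathcal{O}$-free and has no $K_{t,t}$ subgraph, then $O_{s,t}(\log |G|)$ vertices meet all its cycles. They also
constructed $2\mathcal{O}$-free graphs with no $K_{2,3}$ subgraph and with logarithmic treewidth. So treewidth is
unbounded here, and one may look for a weaker parameter that is bounded.

Two parts of a partition of $V(G)$ \emph{clash} if some but not all of the possible edges between them are present.
The \emph{twin-width} of $G$, introduced in~\cite{tww1}, is the least $k$ such that we can pass from the partition
into singletons to the partition with one part, merging two parts at a time, with no part ever clashing with more
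than $k$ others. Bonamy et al.\ observed that their examples have bounded twin-width, and asked:

\begin{question}\label{question}
Is there a function $f$ such that every $s\mathcal{O}$-free graph with no $K_{t,t}$ subgraph has twin-width at most
$f(s,t)$?
\end{question}

These graphs have been studied a good deal since then. Nguyen, Scott and Seymour~\cite{nss} showed that they have
polynomially many induced paths. Ahn, Gollin, Huynh and Kwon~\cite{ahn} proved an Erd\H{o}s--P\'osa theorem for
anticomplete cycles, and there are now versions for long holes~\cite{longholes} and for planar minors~\cite{crt}.
But as far as we know, \ref{question} has remained open, even for $s=2$.

We will answer it by bounding two other parameters. Given a linear order $<$ of $V(G)$, a \emph{queue} is a set of
edges containing no two edges $uv,xy$ with $u<x<y<v$, and a \emph{stack} is a set of edges containing no two edges
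$uv,xy$ with $u<x<v<y$. The \emph{queue-number} of $G$ is the least $k$ such that, for some order, $E(G)$ is the
union of $k$ queues; and the \emph{stack-number} is defined in the same way with stacks. All we need about
twin-width is the following, due to Bonnet, Geniet, Kim, Thomass\'e and Watrigant~\cite{tww2}:

\begin{thm}\label{tww}
For every $k\ge 1$ there exists $K$ such that
\begin{itemize}
\item every graph with queue-number at most $k$ has twin-width at most $K$; and
\item for all $n\ge 1$, at most $n!K^n$ graphs with vertex set $\{1,\ldots,n\}$ have twin-width at most $k$.
\end{itemize}
\end{thm}

A forest needs only one queue, or one stack, and adding a vertex costs at most one more. So the theorem of Bonamy
et al.\ bounds the queue-number and stack-number by $O_{s,t}(\log|G|)$. Our main result removes the dependence
on $|G|$:

\begin{thm}\label{main}
For all integers $s,t\ge 1$ there exists $k$ such that every $s\mathcal{O}$-free graph with no $K_{t,t}$ subgraph has
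twin-width, queue-number and stack-number at most $k$.
\end{thm}

(Stack-number is not bounded in terms of queue-number~\cite{dehmw}, so the last assertion needs its own argument.
The hypothesis about $K_{t,t}$ cannot be omitted: split graphs are $2\mathcal{O}$-free, and by \ref{tww} they are too
numerous to have bounded twin-width.) We will deduce \ref{main} from:

\begin{thm}\label{apex}
There is a constant $c$ with the following property. Let $s,d\ge 1$ be integers, and let $G$ be an
$s\mathcal{O}$-free graph whose subgraphs all have average degree at most $d$. Then there exists $X\subseteq V(G)$
with $|X|\le csd\log^5(2sd)$ such that $G\setminus X$ has queue-number at most $12$ and stack-number at most $16$.
\end{thm}

For $s\ge 2$ and large $d$, the bound on $|X|$ is best possible apart from the logarithmic factor, as the disjoint
union of $s-1$ copies of $K_{d+1}$ shows.

The hypotheses of \ref{apex} are used only to hit short cycles. Let $\tau(G,g)$ be the minimum size of a set of
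vertices that meets every cycle of $G$ of length at most $g$. The same proof gives:

\begin{thm}\label{general}
For all $C\ge 1$ and $0<\alpha<1/2$ there exists $b$ with the following property. If $\tau(G,g)\le C2^{g^\alpha}$ for
every integer $g\ge 1$, then there exists $X\subseteq V(G)$ with $|X|\le b$ such that $G\setminus X$ has queue-number
at most $12$ and stack-number at most $16$.
\end{thm}

We show in \ref{sharp} that this fails for every $\alpha>1/2$. Both \ref{apex} and \ref{general} come from one
technical statement. Put $g_i=i^6100^i$. If $a\ge 100$ is an even integer, we say $G$ is \emph{$a$-thin} if its girth
is more than $g_a$, and $\tau(G,g_i)<2^{10^{i-4}}$ for every integer $i>a$. (Forests have infinite girth. We have not
tried to optimize any constants.)

\begin{thm}\label{thin}
For every even $a\ge 100$, every $a$-thin graph has queue-number at most $12$ and stack-number at most $16$.
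\end{thm}

Most of the paper is the proof of \ref{thin}, and here is an outline. Let $Z\subseteq V(G)$. Borrowing the language
of~\cite{nss}, we call a path of $G\setminus Z$ with an edge to $Z$ at each end a ``transition'', and we call the ends
of these edges in $Z$ its ``feet''. Suppose first that $Z$ is stable, $G\setminus Z$ is a forest, and every
transition is much longer than $\log|Z|$. Give each $z\in Z$ a binary address, and write it on each neighbour of $z$.
Moving away from that neighbour through the forest, erase the first letter at each step until nothing is left. Since
transitions are long, no vertex receives two words. If we now sort the vertices by their words, breaking ties by
breadth-first search, then the edges form a bounded number of order-preserving maps, and hence a bounded number of
queues. This is essentially how Dujmovi\'c and Wood~\cite{dw} lay out logarithmic subdivisions, and it is close to the
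layouts of trees and de Bruijn graphs by Heath and Rosenberg~\cite{hr}.

So we need to get rid of short transitions. We will absorb them into $Z$, one at a time. Each absorption can create
new transitions, and the danger is that $Z$ grows out of control. Here we use the key idea of~\cite{nss}: once a few
feet are discarded, the transitions behave like the edges of a forest on $Z$, and so their number is linear in $|Z|$.
In~\cite{nss} this comes from the Erd\H{o}s--P\'osa theorem. We need it at many scales at once, and derive it instead
from a density estimate. It shows that the absorption stops early.

The discarded feet cannot be ignored, because the longer the transitions we wish to absorb, the more feet we must
discard. But there are far fewer of them than there are vertices in $Z$, so they can have shorter addresses, and they
need less room. This leads to a partition of $G$ into an unbounded sequence of forests, each with its own length of
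address. The remaining problem is to avoid paying one queue for each forest. A long address must be erased along a
path that passes many places where short addresses are wanted. At each such place we suspend work on the long
address, write the short one in front of it, erase the short one again, and resume. Thus only the first letter of a
word ever changes, and the same queues serve for all scales. (Arranging that small disturbances are sparse at every
scale is a familiar device, used for instance by G\'acs~\cite{gacs}.)

We do not know whether \ref{main} extends to graphs with no $s$ anticomplete long holes, or no $s$ anticomplete
models of a planar minor. In those graphs $\tau(G,3)$ is unbounded, so \ref{thin} does not apply.

\section{Reducing \ref{main}, \ref{apex} and \ref{general} to \ref{thin}}

We begin by hitting the short cycles.

\begin{thm}\label{short}
Let $s,d,g\ge 1$ be integers, and let $G$ be an $s\mathcal{O}$-free graph whose subgraphs all have average degree at
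most $d$. Then $\tau(G,g)\le 2sdg^2$.
\end{thm}
\begin{proof}
Take a maximal collection $C_1,\ldots,C_n$ of vertex-disjoint cycles of length at most $g$; we may assume that
$n\ge 1$. The union $X$ of their vertex sets meets every cycle of length at most $g$, and $|X|\le ng$. Let $J$ be the
graph on $\{1,\ldots,n\}$ in which distinct $i,j$ are adjacent when $C_i,C_j$ are not anticomplete. Since $G[X]$ has
at most $dng/2$ edges, $J$ has average degree at most $dg$. By Tur\'an's theorem, $J$ has a stable set of size at
least $n/(dg+1)$. Hence $n<s(dg+1)\le 2sdg$, and \ref{short} follows.
\end{proof}

\begin{proof}[Proof of \ref{apex}, assuming \ref{thin}]
Let $a\ge 100$ be the least even integer with $\log(2sd)\le 10^{a-5}$. Thus $10^a\le 10^{100}\log(2sd)$. For
$i\ge a$ we have $g_i^2\le 10^{5i}$, and so by \ref{short},
$$\tau(G,g_i)\le 2sd\cdot 10^{5i}\le 2^{10^{i-5}}10^{5i}<2^{10^{i-4}}.$$
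Let $X$ be a smallest set meeting all cycles of length at most $g_a$. Then $G\setminus X$ is $a$-thin, and
$|X|\le 2sd\cdot 10^{5a}\le 2\cdot 10^{500}sd\log^5(2sd)$. Now apply \ref{thin}.
\end{proof}

\begin{proof}[Proof of \ref{general}, assuming \ref{thin}]
Since $\alpha<1/2$, we have $g_i^\alpha=o(10^i)$. So there is an even $a\ge 100$, depending only on $C$ and $\alpha$,
such that $C2^{g_i^\alpha}<2^{10^{i-4}}$ for all $i\ge a$. Some set $X$ of at most $b=2^{10^{a-4}}$ vertices meets all
cycles of length at most $g_a$. Then $G\setminus X$ is $a$-thin, and \ref{thin} applies.
\end{proof}

For \ref{main} we need a theorem of K\"uhn and Osthus~\cite{ko}:

\begin{thm}\label{ko}
For every graph $H$ and integer $t\ge 1$ there is an integer $d\ge 1$ such that every graph with average degree at
least $d$ contains either $K_{t,t}$ as a subgraph or a subdivision of $H$ as an induced subgraph.
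\end{thm}

\begin{proof}[Proof of \ref{main}, assuming \ref{thin}]
Let $d$ be given by \ref{ko}, where $H$ is the disjoint union of $s$ triangles. If $G$ is $s\mathcal{O}$-free with no
$K_{t,t}$ subgraph, then all its induced subgraphs, and hence all its subgraphs, have average degree at most $d$.
With $X$ as in \ref{apex}, the queue-number and stack-number of $G$ are at most $|X|+16$. The bound on twin-width
follows from \ref{tww}.
\end{proof}

\section{Some lemmas about graphs of large girth}

From now on, for $i\ge 100$ we write
$$r_i=2i^2 10^i,\qquad \rho_i=i^2r_i=2i^4 10^i,\qquad q_i=i^6 10^i.$$
Thus $g_i=10^iq_i$. Our first lemma is the ball-growing argument of Garg, Vazirani and Yannakakis~\cite{gvy}.

\begin{thm}\label{balls}
Let $R,m\ge 1$ be integers, let $H$ be a graph with $e$ edges and girth at least $2R$, and let $X\subseteq V(H)$ with
$|X|\le m$. Then we can delete at most $2e\ln(m+1)/R$ edges of $H$ so that no remaining cycle meets $X$.
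\end{thm}
\begin{proof}
We may assume that $e>0$. Start with $H'=H$, and repeat the following while $H'$ contains a vertex $x\in X$. For
$0\le k\le R$, let $B_k$ be the set of vertices at distance less than $k$ from $x$ in $H'$, and let $e_k$ be $e/m$
plus the number of edges of $H'$ with an end in $B_k$. Since $e_0=e/m$ and $e_R\le (m+1)e_0$, there exists
$k\in\{1,\ldots,R\}$ with $e_k\le (m+1)^{1/R}e_{k-1}$. An edge of $H'$ with exactly one end in $B_k$ has no end in
$B_{k-1}$, so the number of such edges is at most
$$e_k-e_{k-1}\le \left(1-(m+1)^{-1/R}\right)e_k\le e_k\ln(m+1)/R.$$
Mark these edges for deletion, and replace $H'$ by $H'\setminus B_k$.

There are at most $m$ rounds, and each edge contributes to the chosen number $e_k$ in at most one round. So the
chosen numbers sum to at most $2e$, and at most $2e\ln(m+1)/R$ edges are marked. When they are deleted, each vertex
of $X$ lies in a component of radius at most $R-1$. Such a component is a tree, since otherwise it would have a cycle
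of length at most $2R-1$.
\end{proof}

By using this at every scale, we find that subgraphs of large girth are very nearly forests:

\begin{thm}\label{density}
Let $G$ be $a$-thin, let $i\ge a$, and let $H$ be a subgraph of $G$ with girth more than $g_i$. Then
$|E(H)|-|H|\le |H|/q_i$.
\end{thm}
\begin{proof}
Let $e=|E(H)|$ and $H_i=H$. Suppose that $j\ge i$, and that $H_j$ is a spanning subgraph of $H$ with girth more than
$g_j$. Some set $X$ of fewer than $2^{10^{j-3}}$ vertices meets all cycles of $H_j$ of length at most $g_{j+1}$. By
\ref{balls}, with $R=g_j/2$ and $m=2^{10^{j-3}}-1$, we can destroy all cycles of $H_j$ that meet $X$ by deleting at
most $4e\cdot 10^{j-3}/g_j=e/(250q_j)$ edges. The resulting graph $H_{j+1}$ has girth more than $g_{j+1}$.

For large $j$, $H_j$ is a forest. Since $q_{j+1}\ge 10q_j$, it follows that
$$e\le |H|+\sum_{j\ge i}\frac{e}{250q_j}\le |H|+\frac{e}{2q_i}.$$
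In particular $e\le 2|H|$, and substituting this in the last term gives the result.
\end{proof}

\begin{thm}\label{thread}
Let $G$ be $a$-thin, let $j\ge a$, and let $H$ be a non-null subgraph of $G$ with girth more than $g_j$ and minimum
degree at least two. Then $H$ has a path with $5r_j$ vertices, all of degree two in $H$.
\end{thm}
\begin{proof}
Since $g_j>5r_j$, we may assume that no component of $H$ is a cycle. Let $n=|H|$, and let $D$ be the set of vertices
of degree at least three. By \ref{density}, $\sum_{v\in D}(\deg(v)-2)\le 2n/q_j$. Hence $|D|\le 2n/q_j$ and
$\sum_{v\in D}\deg(v)\le 6n/q_j$. Each component of $H\setminus D$ is a path with exactly two edges to $D$, so there
are at most $3n/q_j$ components. If they all have fewer than $5r_j$ vertices, then $n\le (2+15r_j)n/q_j<n$, which is
impossible.
\end{proof}

A \emph{geodesic} is a shortest path between its ends. The next lemma says that obstacles which are sparse at every
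scale cover at most half of a long geodesic. It will be used twice.

\begin{thm}\label{clear}
Let $j\ge 100$, and let $\ell_{100},\ldots,\ell_j$ be positive integers, each at least ten times the previous one.
Let $H$ be a graph, and for $100\le i<j$ let $M_i$ be a set of vertices with pairwise distance at least $i^2\ell_i$.
If $P$ is a geodesic of $H$ with $\ell_j$ vertices, then at least half of its vertices have distance more than
$\ell_i$ from $M_i$ for all $i$ with $100\le i<j$.
\end{thm}
\begin{proof}
Fix $i$, and for $x\in M_i$ let $P_x$ be the set of vertices of $P$ within distance $\ell_i$ of $x$. Since $P$ is a
geodesic, $|P_x|\le 2\ell_i+1\le 3\ell_i$. For distinct $x,y\in M_i$, the distance between $P_x$ and $P_y$ is at least
$(i^2-2)\ell_i$. So at most $1+\ell_j/((i^2-2)\ell_i)$ of the sets $P_x$ are nonempty, and their union has size at
most $3\ell_i+3\ell_j/(i^2-2)$. Since $i^2-2\ge i(i-1)$, the sum of these bounds over $100\le i<j$ is at most
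$\ell_j/3+3\ell_j/99<\ell_j/2$.
\end{proof}

\section{Transitions and terraces}

Let $Z\subseteq V(G)$. A \emph{transition of $Z$} is a path $P$ of $G\setminus Z$, with vertices $p_1,\ldots,p_k$ in
order where $k\ge 1$, together with two distinct edges $p_1z$ and $p_kz'$ such that $z,z'\in Z$. We call $z,z'$ its
\emph{feet}; they may be equal. We write $|P|=k$. (This differs slightly from~\cite{nss}: we permit $k=1$, and
internal vertices of $P$ may have neighbours in $Z$.)

We first absorb the short transitions. Closing a set under short paths is a standard operation in sparse graphs (see
for instance~\cite{now}). The point here is that the meaning of ``short'' depends on the feet.

\begin{thm}\label{absorb}
Let $G$ be $a$-thin. Then there are sets $\emptyset=S_{a-2}\subseteq S_a\subseteq S_{a+2}\subseteq\cdots$ with union
$V(G)$, such that for every even $j\ge a$:
\begin{itemize}
\item $G\setminus S_j$ has girth more than $g_{j+2}$;
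\item $|S_j|<2^{10^{j-1}}$; and
\item for every even $i$ with $a\le i\le j$, every transition $P$ of $S_j$ with no foot in $S_{i-2}$ satisfies
$|P|>\rho_{i+1}$.
\end{itemize}
\end{thm}
\begin{proof}
Suppose that $S_{a-2},\ldots,S_{j-2}$ have been chosen, and let $I=\{a,a+2,\ldots,j\}$. For each $i\in I$, the graph
$G\setminus S_{i-2}$ has girth more than $g_i$; when $i=a$ this is because $G$ is $a$-thin. Choose $X$ with
$|X|<2^{10^{j-2}}$ meeting all cycles of length at most $g_{j+2}$. If $|G|<2^{10^{j-2}}$ we take $X=V(G)$, which
ensures that the sets we construct have union $V(G)$.

Start with $S=S_{j-2}\cup X$, and let $n_0$ be the size of this set. While there exist $i\in I$ and a transition $P$
of $S$ with no foot in $S_{i-2}$ and with $|P|\le\rho_{i+1}$, choose such a pair and add $V(P)$ to $S$. We call this
a step of \emph{type $i$}. Let $S_j$ be the final set, and let $n=|S_j|$. The first and third bullets hold, and it
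remains to bound $n$.

\step{1}{Every transition that is absorbed has a foot outside $S_{j-2}$.}
Suppose that $P$ is absorbed in a step of type $i$, and has both feet in $S_{j-2}$. Its feet are not in $S_{i-2}$, so
$i\le j-2$. But $P$ is a transition of $S_{j-2}$ with $|P|\le \rho_{i+1}$, contrary to the third bullet for $j-2$. So
(1) holds.

\step{2}{For each $i\in I$, there are at most $n_0+n/q_i$ steps of type $i$.}
Consider $|E(H)|-|H|$, where $H=G[S\setminus S_{i-2}]$, as $S$ grows. At the start it is at least $-n_0$, and at the
end it is at most $n/q_i$, by \ref{density}. Absorbing a transition $P$ adds $|P|$ vertices to $H$. It also adds the
$|P|-1$ edges of $P$ and, by (1), at least one edge to a foot. So $|E(H)|-|H|$ never decreases. In a step of type $i$
both edges to the feet are added, and it increases by at least one. So (2) holds.

\medskip
For $i\ge 100$ we have $\rho_{i+1}/q_i=20(i+1)^4/i^6\le 21/i^2$, and therefore
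$\sum_{i\in I}\rho_{i+1}/q_i\le 21/99<1/2$. By (2),
$$n\le n_0+\sum_{i\in I}\rho_{i+1}\left(n_0+\frac{n}{q_i}\right)\le 2\rho_{j+1}n_0+\frac n2.$$
Since $n_0\le 2\cdot 2^{10^{j-2}}$, we deduce that $n\le 8\rho_{j+1}2^{10^{j-2}}<2^{10^{j-1}}$. That completes the
proof of \ref{absorb}.
\end{proof}

A \emph{terracing} of $G$ is a sequence $(F_j:j\ge 100)$ of disjoint, possibly empty, sets with union $V(G)$, such
that for each $j\ge 100$, writing $Z_j=F_{100}\cup\cdots\cup F_j$:
\begin{itemize}
\item $G[F_j]$ is a forest;
\item $|Z_j|<2^{10^{j-1}}$; and
\item if $P$ is a transition of $Z_j$ with $V(P)\subseteq F_{j+1}$, and its feet belong to $F_i$ and $F_{i'}$ where
$i\le i'$, then $|P|>r_i$.
\end{itemize}
We call the sets $F_j$ \emph{terraces}. The sets $S_j\setminus S_{j-2}$ of \ref{absorb} need not induce forests, but
each can be split into two terraces:

\begin{thm}\label{terrace}
Every $a$-thin graph has a terracing.
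\end{thm}
\begin{proof}
Let $G$ be $a$-thin, and take sets $S_j$ as in \ref{absorb}. Put $F_i=\emptyset$ for $100\le i<a$. For
$j=a,a+2,\ldots$ in turn, we will partition $S_j\setminus S_{j-2}$ into two sets $F_j,F_{j+1}$. The second bullet in
the definition of a terracing will then hold automatically.

Fix an even $j\ge a$, and suppose that $F_i$ has been defined for $100\le i<j$. Let $H=G[S_j\setminus S_{j-2}]$; this
has girth more than $g_j$.

\step{1}{If $P$ is a transition of $S_{j-2}$ with feet in $F_i$ and $F_{i'}$, where $i\le i'$, then $|P|>\rho_i$.}
Let $h$ be the even member of $\{i-1,i\}$. Then $a\le h\le j-2$, and $P$ has no foot in $S_{h-2}$. So
$|P|>\rho_{h+1}\ge\rho_i$ by \ref{absorb}, and (1) holds.

\medskip
For $100\le i<j$, let $M_i$ be the set of vertices of $H$ with a neighbour in $F_i$. By (1), distinct vertices of
$M_i$ have distance at least $\rho_i=i^2r_i$ in $H$. Call a vertex of $H$ \emph{good} if its distance in $H$ from
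$M_i$ is more than $r_i$, for each such $i$. Every path of $H$ with $r_j$ vertices is a geodesic of $H$, since
$g_j>2r_j$. So it contains a good vertex, by \ref{clear} with $\ell_i=r_i$.

\step{2}{In every induced subgraph $H'$ of $H$ there is a set $Y$ of good vertices, with pairwise distance more than
$2r_j$ in $H'$, that meets every cycle of $H'$.}
We argue by induction on $|H'|$; the null graph is trivial. If $v$ has degree at most one in $H'$, then a set that
works for $H'\setminus\{v\}$ also works for $H'$. Otherwise, by \ref{thread}, $H'$ has a path $Q$ with $5r_j$
vertices, all of degree two in $H'$. Let $Y'$ be the set given by induction for $H'\setminus V(Q)$, and let $y$ be a
good vertex among the middle $r_j$ vertices of $Q$.

Every cycle of $H'$ that meets $Q$ includes $Q$, and so contains $y$. Every path of $H'$ between two members of $Y'$
that meets $Q$ also includes $Q$, and so has length more than $2r_j$. Finally, $y$ has distance more than $2r_j$ in
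$H'$ from each vertex not in $Q$. Thus $Y'\cup\{y\}$ works, and (2) holds.

\medskip
Let $F_j$ be the set given by (2) for $H'=H$, and let $F_{j+1}=V(H)\setminus F_j$. Then $F_j$ is stable and $F_{j+1}$
induces a forest. We must check the third bullet for transitions contained in $F_j$ or in $F_{j+1}$. Let $P$ be one,
with feet $z\in F_i$ and $z'\in F_{i'}$, where $i\le i'$. If $i'<j$ then $|P|>r_i$ by (1). So we may assume that
$i'=j$ and $V(P)\subseteq F_{j+1}$.

If $i<j$, then $z'$ is within distance $|P|$ of $M_i$ in $H$, and so $|P|>r_i$ because $z'$ is good. If $i=j$ and
$z\ne z'$, then $|P|+1>2r_j$ by (2). If $z=z'$, then $|P|+1>g_j$ because of the girth of $H$. In each case $|P|>r_i$.
That completes the proof of \ref{terrace}.
\end{proof}

\section{Writing words on a forest}

A \emph{word} is a finite, possibly empty, sequence of letters from $\{0,1\}$. Its length is denoted by $|x|$, and
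concatenation by juxtaposition. Two words are \emph{close} if they are equal, or one is obtained from the other by
deleting its first letter.

\begin{thm}\label{words}
Let $F$ be a forest, let $n\ge 100$, and let $M_i$ $(100\le i<n)$ be disjoint subsets of $V(F)$. Suppose that whenever
$i\le i'$, and $u\in M_i$ and $u'\in M_{i'}$ are distinct, the distance between $u,u'$ is at least $r_i$. For each $i$
and each $u\in M_i$, let $x(u)$ be a word of length at most $10^i$. Then there are words $w(v)$ $(v\in V(F))$, each of
length at most $10^n/9$, such that
\begin{itemize}
\item $x(u)$ is a prefix of $w(u)$, for each $i$ and each $u\in M_i$; and
\item $w(v),w(v')$ are close, for each edge $vv'$ of $F$.
\end{itemize}
\end{thm}
\begin{proof}
All indices below lie in $\{100,\ldots,n-1\}$. Let $\ell_i=2\cdot 10^i$, so that $r_i=i^2\ell_i$. A vertex is
\emph{$j$-clear} if its distance from $M_i$ is more than $\ell_i$ for all $i<j$. An edge is \emph{$j$-free} if at least
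one of its ends is $j$-clear. Let $\delta_j(u,v)$ be the number of $j$-free edges in the path of $F$ between $u$ and
$v$, or $\infty$ if there is no such path. The words $x(u)$ for $u\in M_j$ will be erased only along $j$-free edges.

\step{1}{If $\delta_j(u,v)<10^j$, then the distance between $u,v$ is less than $\ell_j$.}
Suppose that the path from $u$ to $v$ has at least $\ell_j$ edges. By \ref{clear}, at least $10^j$ of its first
$\ell_j$ vertices are $j$-clear. Each of these is followed in the path by a $j$-free edge, and so
$\delta_j(u,v)\ge 10^j$. So (1) holds.

\medskip
For each $j$ and $v\in V(F)$ we define a word $b_j(v)$. Suppose that some $u\in M_j$ satisfies $\delta_j(u,v)<|x(u)|$.
By (1), $u$ has distance less than $\ell_j$ from $v$; and so $u$ is unique, since $r_j>2\ell_j$. In this case let
$b_j(v)$ be obtained from $x(u)$ by deleting its first $\delta_j(u,v)$ letters. If there is no such $u$, let $b_j(v)$
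be empty. Put
$$w(v)=b_{100}(v)\,b_{101}(v)\cdots b_{n-1}(v).$$
Then $|w(v)|\le\sum_{j<n}10^j\le 10^n/9$.

If $u\in M_j$, then $b_j(u)=x(u)$. For $i<j$, the distance from $u$ to $M_i$ is at least $r_i>\ell_i$, and so $b_i(u)$
is empty. Hence $x(u)$ is a prefix of $w(u)$.

Now let $vv'$ be an edge. We may assume that $w(v),w(v')$ are not both empty. Choose $i$ minimum such that one of
$b_i(v),b_i(v')$ is nonempty, say $b_i(v)$, and let $u\in M_i$ satisfy $\delta_i(u,v)<|x(u)|$. By (1), both $v$ and
$v'$ are within distance $\ell_i$ of $u$, and therefore neither is within distance $\ell_i$ of any other member of
$M_i$. Since $\delta_i(u,v)$ and $\delta_i(u,v')$ differ by at most one, the words $b_i(v),b_i(v')$ are close.

For $j>i$, neither $v$ nor $v'$ is $j$-clear, so the edge $vv'$ is not $j$-free. Thus $\delta_j(u',v)=\delta_j(u',v')$
for every vertex $u'$, and so $b_j(v)=b_j(v')$. For $j<i$, both $b_j(v)$ and $b_j(v')$ are empty. It follows that
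$w(v),w(v')$ are close. That completes the proof of \ref{words}.
\end{proof}

\section{Sorting the vertices}

Let $(F_j:j\ge 100)$ be a terracing of $G$, and let $F$ be the spanning forest of $G$ that is the disjoint union of the
graphs $G[F_j]$. Choose a root in each component of $F$, and let $p(v)$ be the parent of each non-root vertex $v$.

A \emph{port} is a vertex with a neighbour in an earlier terrace. If a port had two such neighbours, it would form a
one-vertex transition, contrary to the definition of a terracing. So each port $u$ has exactly one, which we call
$f(u)$. Every edge of $G$ has the form $vp(v)$ or $uf(u)$.

Given a linear order $\prec$ of $V(G)$, a map $\phi$ from a subset of $V(G)$ to $V(G)$ is \emph{increasing} if
$u\prec v$ implies $\phi(u)\preceq\phi(v)$, and \emph{decreasing} if $u\prec v$ implies $\phi(v)\preceq\phi(u)$.

\begin{thm}\label{order}
With this notation, let $T$ be any set of ports. Then there is a linear order $\prec$ of $V(G)$ such that
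\begin{itemize}
\item the non-root vertices can be partitioned into five sets, on each of which $p$ is increasing; and
\item $f$ is decreasing on $T$, and increasing on the set of ports not in $T$.
\end{itemize}
\end{thm}
\begin{proof}
List the components of $F$, with those in earlier terraces first. List the vertices of each component in
breadth-first order from its root, and concatenate these lists. Let $\iota(v)\ge 1$ be the position of $v$ in the
result. For non-root vertices $u,v$, if $\iota(u)<\iota(v)$ then $\iota(p(u))\le\iota(p(v))$. If $v\in F_j$, then
$\iota(v)\le|Z_j|<2^{10^{j-1}}$, so $\iota(v)$ has at most $10^{j-1}$ binary digits.

We will assign a word $w(v)$ to each vertex. Order words lexicographically, with $0$ before $1$ and with a word
before its proper extensions. Then define $u\prec v$ to mean that either $w(u)$ is strictly before $w(v)$, or
$w(u)=w(v)$ and $\iota(u)<\iota(v)$.

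As soon as $w(v)=a_1\cdots a_k$ has been chosen, we define the \emph{address} of $v$ to be the word
$$c(v)=1a_1\,1a_2\cdots 1a_k\;0\;1^m\,0\;y,$$
where $y$ is the binary expansion of $\iota(v)$, $m=|y|$, and $1^m$ is a string of $m$ ones. However the words are
chosen, we have:

\step{1}{If $z\prec z'$, then neither of $c(z),c(z')$ is a prefix of the other, and in the first place where they
differ, $c(z)$ has $0$ and $c(z')$ has $1$.}
If neither of $w(z),w(z')$ is a prefix of the other, their first difference gives the first difference between the
addresses. If $w(z)$ is a proper prefix of $w(z')$, the addresses first differ in place $2|w(z)|+1$, where $c(z)$ has
$0$ and $c(z')$ has $1$. Finally, suppose that $w(z)=w(z')$, so $\iota(z)<\iota(z')$. If $\iota(z)$ has fewer digits
than $\iota(z')$, then the string $1^m$ ends sooner in $c(z)$. Otherwise the first difference is between two binary
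expansions of equal length. So (1) holds.

\step{2}{We can choose the words so that the ends of each edge of $F$ have close words, and so that for each port
$u$, the word $w(u)$ begins with $c(f(u))$ if $u\notin T$, and with its complement if $u\in T$.}
(The complement of a word is obtained by exchanging $0$ and $1$.) We deal with the terraces in order, maintaining that
$|w(v)|\le 10^i/9$ for $v\in F_i$. This bound implies that for $v\in F_i$,
$$|c(v)|\le 2\cdot 10^i/9+2\cdot 10^{i-1}+2\le 10^i.$$
Suppose that the words are known on all terraces before $F_n$. For $100\le i<n$, let $M_i$ be the set of ports
$u\in F_n$ with $f(u)\in F_i$. These sets are disjoint. For $u\in M_i$, let $x(u)$ be $c(f(u))$ if $u\notin T$, and its
complement if $u\in T$. Thus $|x(u)|\le 10^i$.

If $u\in M_i$ and $u'\in M_{i'}$ are distinct, with $i\le i'$, then a path of $G[F_n]$ between them is a transition of
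$Z_{n-1}$ with feet $f(u),f(u')$. So it has at least $r_i$ edges. We may therefore apply \ref{words} to $G[F_n]$, and
this provides the words on $F_n$. So (2) holds.

\medskip
Choose the words as in (2). Each non-root vertex $v$ satisfies exactly one of the five equations
$$w(v)=w(p(v)),\qquad w(v)=0w(p(v)),\qquad w(v)=1w(p(v)),$$
$$w(p(v))=0w(v),\qquad w(p(v))=1w(v),$$
and we partition these vertices accordingly. Let $u\prec v$ be in the same class. Adding or removing a common first
letter preserves the strict order of two words. So if $w(u)\ne w(v)$, then $p(u)\prec p(v)$. If $w(u)=w(v)$, then
$w(p(u))=w(p(v))$ and $\iota(p(u))\le\iota(p(v))$, and so $p(u)\preceq p(v)$. This gives the first bullet.

Let $u,v$ be ports with $f(u)\prec f(v)$. By (1) and (2), if $u,v\notin T$ then $u\prec v$, and if $u,v\in T$ then
$v\prec u$. This gives the second bullet, and completes the proof of \ref{order}.
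\end{proof}

Now we can prove \ref{thin}. Here it is again:

\begin{thm}\label{thinagain}
For every even $a\ge 100$, every $a$-thin graph has queue-number at most $12$ and stack-number at most $16$.
\end{thm}
\begin{proof}
Let $G$ be $a$-thin. By \ref{terrace} it has a terracing; define $F,p,f$ as above. Suppose that $\phi$ is a
restriction of $p$ or of $f$, and we are given a linear order of $V(G)$. We call an edge $v\phi(v)$ \emph{forward} if
$v$ precedes $\phi(v)$, and \emph{backward} otherwise. Directly from the definitions, if $\phi$ is increasing then its
forward edges form a queue, and so do its backward edges. Similarly, if $\phi$ is decreasing then its forward edges
form a stack, and so do its backward edges.

By \ref{order} with $T=\emptyset$, there is an order in which all edges of $G$ come from six increasing maps. So the
queue-number is at most $12$.

For stacks, let $(A,B)$ be a bipartition of the forest $F$, and let $T$ be the set of ports $u$ such that $u,f(u)$ are
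both in $A$ or both in $B$. Take $\prec$ from \ref{order}. All edges of $G$ come from six increasing maps, each sending
every vertex of its domain to the opposite side of $(A,B)$, and one decreasing map that preserves sides. Split the
domain of each map into its parts in $A$ and in $B$, making fourteen maps.

Now reorder $V(G)$: first list $A$ in the order $\prec$, and then list $B$ in the reverse of $\prec$. In the new order
all fourteen maps are decreasing. Each of the twelve that change sides has only forward edges or only backward edges,
and so needs one stack. The other two need at most two stacks each. So the stack-number is at most $16$. That
completes the proof of \ref{thinagain}.
\end{proof}

\section{The exponent one half}

Finally we show that the exponent in \ref{general} cannot be raised above $1/2$. The method, counting subdivisions of
graphs of bounded degree, is standard; compare Dvo\v{r}\'ak and Norine~\cite{dn} and Bonnet et al.~\cite{tww2}.

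\begin{thm}\label{sharp}
For all $\alpha>1/2$ and $k\ge 1$, there is a graph $G$ with twin-width more than $k$ such that
$\tau(G,g)\le 2^{g^\alpha}$ for every integer $g\ge 1$.
\end{thm}
\begin{proof}
Choose $0<\beta<1$ with $(1+\beta)\alpha>1$. Let $n$ be large, and put $h=\lceil(\log n)^\beta\rceil$ and $N=n+2nh$.

\step{1}{At least $(n/32)^{2n}$ graphs on $\{1,\ldots,n\}$ have $2n$ edges and girth more than $(\log n)/4$.}
Add $2n$ edges one at a time, always joining two vertices of degree less than eight whose distance is more than
$(\log n)/4$. At each step at least $n/2$ vertices have degree less than eight, and at most $8n^{3/4}\le n/4$ vertices
are within distance $(\log n)/4$ of a given vertex. So there are at least $n^2/16$ choices for the next edge. Each
graph arises from at most $(2n)^{2n}$ sequences of choices, and (1) follows.

\medskip
Take one of these graphs, and subdivide each edge $h$ times, naming the new vertices $n+1,\ldots,N$ in any order. The
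resulting graph $G$ has girth more than $(\log n)^{1+\beta}/4$. If $g$ is less than its girth, then $\tau(G,g)=0$.
Otherwise $\tau(G,g)\le n\le 2^{g^\alpha}$, since $n$ is large and $(1+\beta)\alpha>1$.

Different choices give different graphs on $\{1,\ldots,N\}$. Since $N!\le 2^Nn^n(N-n)!$, their number is at least
$$(n/32)^{2n}(N-n)!\ge N!\,2^{-N}(n/1024)^n.$$
But $N=o(n\log n)$, so for every fixed $K$ this exceeds $N!K^N$ when $n$ is large. By \ref{tww}, one of these graphs
has twin-width more than $k$. That completes the proof of \ref{sharp}.
\end{proof}

\end{document}
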